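\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}

\title{The exact minimal length of closed geodesics\\ with $k$ self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $k\geqslant1$, a closed geodesic with $k$ self-intersections on an orientable hyperbolic surface has length at least $2\cosh^{-1}(2k+1)$, with equality only for the corkscrew geodesics on the ideal pair of pants.
\end{abstract}

\section{Introduction}

Self-intersections force a closed geodesic to be long, whichever hyperbolic surface it lies on. Hempel \cite{Hem} gave a universal lower bound for the length of a nonsimple closed geodesic, and Yamada \cite{Yam} found the optimal one, $2\cosh^{-1}(3)$. Basmajian \cite{Bas93} proved that the length tends to infinity with the number of self-intersections, and Baribaud \cite{Bar} studied the shortest such geodesics on pairs of pants.

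In this paper hyperbolic surfaces are complete and orientable, and closed geodesics are primitive. A closed geodesic $\Gamma$ has length $\ell(\Gamma)$ and self-intersection number $\abs{\Gamma\cap\Gamma}$, where a point visited $n$ times is counted $\binom n2$ times. We write $M_k$ for the infimum of $\ell(\Gamma)$ over all hyperbolic surfaces and all $\Gamma$ with $\abs{\Gamma\cap\Gamma}=k$. Basmajian \cite{Bas13} proved that
\begin{equation}\label{eqn:bas}
\tfrac12\log\frac k2\leqslant M_k\leqslant2\cosh^{-1}(2k+1).
\end{equation}
The upper bound comes from the ideal pair of pants $\Sigma_0=\bbh^2/G_0$, where $G_0$ is generated by
$$U=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
The element $U^kV$ has trace $4k+2$, and its closed geodesic has exactly $k$ self-intersections. We call a closed geodesic on a surface $\Sigma$ an \emph{ideal corkscrew} if some isometry $\Sigma\to\Sigma_0$ carries it onto the geodesic of $U^kV$ for some $k\geqslant1$.

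Shen and Wang \cite{SW} showed that $M_k/(2\log k)\to1$. It has been conjectured that the upper bound in \eqref{eqn:bas} is the true value for every $k$; see \cite[Conjecture 1.1]{Shen23}. Basmajian, Parlier and Vo \cite{BPV} proved this for $k\geqslant10^{13350}$. Shen proved it for $k>1750$ in \cite{Shen23} and for $k=2$ in \cite{Shen24}. We prove the whole conjecture and determine all cases of equality.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a closed geodesic on a hyperbolic surface with $\abs{\Gamma\cap\Gamma}=k\geqslant1$. Then
$$\ell(\Gamma)\geqslant2\cosh^{-1}(2k+1),$$
with equality if and only if $\Gamma$ is an ideal corkscrew. In particular $M_k=2\cosh^{-1}(2k+1)$ for all $k\geqslant1$.
\end{thm}

The surface need not have finite type. It may also have geodesic boundary, since funnels can be attached. The value of $M_k$ is the same if one asks for at least $k$ self-intersections.

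Equivalently, a closed geodesic of length $L$ has at most $\sinh^2(L/4)$ self-intersections. This is the sharp form of the bound $9L^2e^{L/2}$ in \cite{SW}. It also follows that on $\Sigma_0$ the shortest closed geodesics with at least $k$ self-intersections have exactly $k$, for every $k\geqslant 1$. This settles, for that surface, the question studied by Erlandsson and Parlier in \cite{EP}.

Theorem \ref{thm:main} is proved together with an inequality for two geodesics.

\begin{thm}\label{thm:pair}
Two distinct closed geodesics $\alpha,\beta$ on a hyperbolic surface satisfy
$$\abs{\alpha\cap\alpha}+\abs{\alpha\cap\beta}+\abs{\beta\cap\beta}\leqslant\cosh\frac{\ell(\alpha)}2\cosh\frac{\ell(\beta)}2-1.$$
\end{thm}

Equality holds for the two systoles of the square once-punctured torus. The bound in Theorem \ref{thm:main} also holds in variable curvature.

\begin{cor}\label{cor:curvature}
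Let $S$ be a complete orientable Riemannian surface of curvature at least $-1$. If a primitive free homotopy class on $S$ has minimal self-intersection number $k\geqslant1$, then every curve in it has length at least $2\cosh^{-1}(2k+1)$.
\end{cor}

The proofs in \cite{SW,BPV,Shen23} rest on thick-thin decompositions. We argue instead by induction on the number of crossings. We smooth a crossing of smallest angle and follow the length through the trace identity, in the spirit of Thurston's positivity theorem for skein algebras \cite{Thu}. Smoothing at an extremal angle was used by Arenas and Neumann-Coto \cite{AN}, together with the bigon criterion of Hass and Scott, to show that a system with two intersecting components has a smoothing in minimal position. They point out that the argument fails for a single curve. Indeed, the smoothing may split the curve into two loops, and the criterion does not apply to a pair of loops. We show that the two loops can have excess intersection only if they meet in few points (Proposition \ref{prop:dichotomy}), and this is enough for the induction.

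\section{Loops, collars and smoothings of closed geodesics}\label{sec:prelim}

Fix $\Sigma=\bbh^2/G$, where $G\subset\mathrm{PSL}_2(\mathbb R)$ is discrete and torsion-free. We may assume that $G$ is finitely generated, by passing to the cover given by a compact incompressible subsurface that contains the geodesics in question.

We use one letter for an essential closed curve, its free homotopy class and a corresponding element $g\in G$. Let $\ell_g$ be the translation length of $g$, and put
$$c_g=\cosh(\ell_g/2)=\tfrac12\abs{\tr g}\geqslant1,\qquad s_g=\sinh(\ell_g/2).$$
Let $k_g$ be the minimal self-intersection number of the class $g$, and $i(g,h)$ the geometric intersection number. We use the following standard facts. Closed geodesics realize these numbers \cite{FHS}. For a primitive hyperbolic $g$ and a closed geodesic $\Gamma$, the number $i(g,\Gamma)$ counts the $\langle g\rangle$-orbits of lifts of $\Gamma$ that cross the axis of $g$. A parallel copy of $\Gamma$ meets $\Gamma$ in $2k_\Gamma$ points. A primitive parabolic $g$ has $k_g=0$, and $i(g,h)=0$ for all $h$.

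Let $A(x)=\mathrm{diag}(e^{x/2},e^{-x/2})$, and let $l$ be the imaginary axis. For $g=A(\ell_g)$ hyperbolic and $h=\mat pqrt\in\mathrm{SL}_2(\mathbb R)$ we have
\begin{equation}\label{eqn:commutator}
\tr[g,h]=2-4qr\,s_g^2.
\end{equation}
So $\tr[g,h]<2$ if and only if $qr>0$, that is, if and only if $h$ is hyperbolic and its axis crosses that of $g$. The trace of the commutator is unchanged when $h$ is multiplied by a power of $g$, and when $g$ and $h$ are interchanged. If $\rho=d(l,hl)>0$, then
\begin{equation}\label{eqn:distance}
\cosh\rho=\abs{2pt-1}.
\end{equation}

\subsection{The two loops at a self-intersection}

Consider a geodesic loop $\alpha$ of length $a$ whose initial and final tangent vectors make an angle $\theta\in(0,\pi)$. It is represented by $A(a)R^{-1}$, where $R\in\mathrm{SO}(2)$ has diagonal entries $\cos(\theta/2)$. Hence
\begin{equation}\label{eqn:loop}
c_\alpha=\cosh(a/2)\cos(\theta/2).
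\end{equation}
A self-intersection of a closed geodesic $\Gamma$ cuts it into two such loops $\alpha$ and $\beta$, of lengths $a$ and $b$, with the same $\theta$. We may take
$$\alpha=A(a)R^{-1},\qquad\beta=RA(b),\qquad\Gamma=\alpha\beta=A(a+b).$$
These three matrices have positive trace, and $\tr[\alpha,\beta]=\tr[\Gamma,\alpha]>2$ by \eqref{eqn:commutator}. In particular $\alpha$ and $\beta$ do not commute. Since $a>\ell_\alpha$ and $b>\ell_\beta$,
\begin{equation}\label{eqn:longer}
c_\Gamma>c_\alpha c_\beta+s_\alpha s_\beta.
\end{equation}
Put $\delta=\alpha^{-1}\beta$ and $\tau=\frac12\tr\delta=\pm c_\delta$. Multiplying the matrices gives
\begin{equation}\label{eqn:tau}
c_\Gamma=2c_\alpha c_\beta-\tau,\qquad
\tau=\cos^2\frac\theta2\cosh\frac{a-b}2-\sin^2\frac\theta2\cosh\frac{a+b}2.
\end{equation}

\begin{lemma}\label{lemma:sign}
Suppose that $\theta\geqslant\pi/2$, or that $\alpha$ and $\beta$ are primitive and $i(\alpha,\beta)>2k_\alpha+2k_\beta$. Then
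$$c_\Gamma=2c_\alpha c_\beta+c_\delta.$$
\end{lemma}

\begin{proof}
We must show that $\tau<0$. If $\theta\geqslant\pi/2$, this is clear from \eqref{eqn:tau}.

In the other case, suppose that $\tau\geqslant1$. By symmetry we may assume that $c_\alpha\leqslant c_\beta$. Then $\beta$ is hyperbolic, since otherwise $c_\Gamma=2-\tau\leqslant1$. Conjugate so that $\beta=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$, and write $\alpha=\mat pqrt$. By \eqref{eqn:commutator} and our assumptions,
$$pt<1,\qquad p+t\leqslant\lambda+\lambda^{-1},\qquad 2\tau=p\lambda^{-1}+t\lambda\geqslant2.$$
If $p\geqslant\lambda$, then $y=\lambda^{-1}-t>0$, and the last two inequalities give $\lambda^2y\leqslant p-\lambda\leqslant y$, which is absurd. So $p<\lambda$, and therefore $t>\lambda^{-1}$. Also $p\lambda+t\lambda^{-1}=2c_\Gamma>2\tau$ by \eqref{eqn:tau}, so $p>t$.

Thus $a'=\log(p/t)$ lies in $(0,\ell_\beta)$. Both diagonal entries of $A(-a')\alpha$ equal $\sqrt{pt}<1$, so this matrix fixes a point $z\in l$. Then $[z,\alpha z]$ is a segment of length $a'$ on the axis of $\beta$. So $\alpha$ is represented by a subloop of the closed geodesic $\beta$. Intersecting it with a parallel copy of that geodesic gives $i(\alpha,\beta)\leqslant2k_\beta$, a contradiction.
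\end{proof}

\subsection{The ideal pair of pants}

The facts in this subsection are needed for the cases of equality.

\begin{lemma}\label{lemma:pants}
Suppose that $g,h\in G$ are represented by matrices with $\tr g=\tr h=2$ and $\tr(g^{-1}h)=-2$. Then, after conjugating by an isometry of $\bbh^2$, we have $g=U$, $h=V$ and $G=G_0$.
\end{lemma}

\begin{proof}
The two elements are parabolic with different fixed points. We may arrange that $g=U$ and that $h$ fixes $0$, and then the third trace gives $h=V$. So $\Sigma_0$ covers $\Sigma$. The area of $\Sigma_0$ is $2\pi$, the least possible, so the covering is trivial.
\end{proof}

Write $H_1(\Sigma_0)=\mathbb Z^3/\mathbb Z(1,1,1)$, where the basis vectors $e_1,e_2,e_3$ are loops around the cusps, with $[U]=e_1$ and $[V]=-e_2$. The norm $\|x\|=\max_jx_j-\min_jx_j$ is invariant under the isometries of $\Sigma_0$. Simple loops have norm at most $1$. Resolving all double points of a curve in accordance with its orientation turns a curve with $k$ double points into at most $k+1$ simple loops. Since $[U^kV]=ke_1-e_2$, we get
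\begin{equation}\label{eqn:norm}
\|g\|\leqslant k_g+1,\qquad\text{with equality for ideal corkscrews.}
\end{equation}

\subsection{Collars of simple closed geodesics}

For a simple closed geodesic $\sigma$, define $w_\sigma$ by $\sinh w_\sigma=1/s_\sigma$. By the collar lemma \cite[Chapter 4]{Bus}, distinct lifts of $\sigma$ are at distance at least $2w_\sigma$. In particular $\ell_g\geqslant2w_\sigma\,i(\sigma,g)$ for every $g$. We shall often use that $\sinh(mx)\geqslant m\sinh x$ for $x>0$ and real $m\geqslant1$, strictly if $m>1$. For example,
\begin{equation}\label{eqn:collar}
\sinh\frac{mw_\sigma}2\geqslant\frac m{2s_\sigma}\qquad\text{for }m\geqslant2.
\end{equation}

\begin{lemma}\label{lemma:simple_loop}
Let a self-intersection cut the closed geodesic $\Gamma$ into loops $\alpha$ and $\beta$, where $\alpha$ is primitive and $k_\alpha=0$.
\begin{enumerate}
\item We have $c_\Gamma\geqslant c_\alpha c_\beta+2$. If $c_\Gamma=c_\beta+2$, then $\Gamma$ is an ideal corkscrew.
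\item If $c_\beta\geqslant3$, then $c_\Gamma\geqslant c_\alpha c_\beta+2\,i(\alpha,\Gamma)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ is hyperbolic, conjugate so that $\alpha=A(\ell_\alpha)$, and write $\beta=\mat pqrt$. Then $\rho=d(l,\beta l)=d(l,\Gamma l)$ is positive because $k_\alpha=0$. Since $pt<1$ by \eqref{eqn:commutator}, formula \eqref{eqn:distance} gives $pt=-\sinh^2(\rho/2)$. We have $c_\Gamma=c_\alpha c_\beta+s_\alpha(p-t)/2$. So $p>0>t$ by \eqref{eqn:longer}, and
\begin{equation}\label{eqn:gain}
c_\Gamma-c_\alpha c_\beta=s_\alpha\sqrt{c_\beta^2+\sinh^2(\rho/2)}.
\end{equation}

(1) Let $\tau_j=\frac12\tr(\alpha^j\beta)$. Then $\abs{\tau_j}\geqslant1$, $\tau_1=c_\Gamma>c_\beta=\tau_0$, and
$$\tau_{j+1}-\tau_j=\tau_j-\tau_{j-1}+2(c_\alpha-1)\tau_j.$$
We have $\tau_j\to-\infty$ as $j\to-\infty$. For parabolic $\alpha$ this holds because the sequence is arithmetic, and for hyperbolic $\alpha$ because $t<0$. Take the largest $j\leqslant0$ with $\tau_{j-1}<0$. Then
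$$c_\Gamma-c_\beta=\tau_j-\tau_{j-1}+2(c_\alpha-1)(\tau_j+\dots+\tau_0)\geqslant2+2(c_\alpha-1)c_\beta,$$
which implies the inequality. If $c_\Gamma=c_\beta+2$, then $c_\alpha=\tau_j=1$ and $\tau_{j-1}=-1$. Lemma \ref{lemma:pants} applies to $\alpha$ and $\alpha^j\beta$, and gives $\Gamma=U^{1-j}V$.

(2) By (1) we may assume that $m=i(\alpha,\Gamma)+1\geqslant2$, so $\alpha$ is hyperbolic. The points $\beta(\infty)=p/r$ and $\beta^{-1}(\infty)=-t/r$ have the same sign. Hence $\Gamma l=\alpha\beta l$ and $\Gamma^{-1}l=\beta^{-1}l$ lie on the same side of $l$. Choose $x$ on that side with $0<d(x,l)<w_\alpha$. Neither $l$ nor $\Gamma l$ separates $x$ from $\Gamma x$, so every translate of $l$ that does must separate $l$ from $\Gamma l$. There are at least $m-1$ such translates, because $[x,\Gamma x]$ projects to a curve homotopic to $\Gamma$.

Therefore $\rho\geqslant2mw_\alpha$, and $\sinh(\rho/4)\geqslant m/(2s_\alpha)$ by \eqref{eqn:collar}. Now \eqref{eqn:gain} gives
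$$(c_\Gamma-c_\alpha c_\beta)^2\geqslant s_\alpha^2c_\beta^2+m^2+\frac{m^4}{4s_\alpha^2}\geqslant m^2(1+c_\beta)\geqslant4m^2.\qedhere$$
\end{proof}

Every nonsimple closed geodesic $\Gamma$ has an embedded subloop, so part (1) contains Yamada's bound $c_\Gamma\geqslant3$.

\begin{lemma}\label{lemma:twist}
Let $\sigma,\beta\in G$ be primitive hyperbolic elements whose axes cross, with $k_\sigma=0$. Let $\eta=\sigma^m$ with $m\geqslant1$, and put $\alpha=\eta\beta$ and $j=m\,i(\sigma,\beta)$. If $c_\eta\leqslant3$ and $j\geqslant5$, then $c_\alpha c_\beta>\frac94j$.
\end{lemma}

\begin{proof}
Conjugate so that $\eta=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$, and write $\beta=\mat pqrt$ with $p+t>0$. Since the axes cross, $pt>1$. The axis of $\beta$ crosses $i(\sigma,\beta)-1$ lifts of $\sigma$ between $l$ and $\beta l$. So $\rho=d(l,\beta l)\geqslant2w_\sigma i(\sigma,\beta)$, and $pt=\cosh^2(\rho/2)$ by \eqref{eqn:distance}. With $v=\sinh^2(\ell_\eta/4)\leqslant1$ we get
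$$c_\alpha c_\beta=\tfrac14(p\lambda+t\lambda^{-1})(p+t)\geqslant\tfrac14\,pt\,(\lambda+2+\lambda^{-1})=(1+v)\cosh^2(\rho/2).$$

If $m\geqslant2$, then $\sqrt v\geqslant ms_\sigma/2$. So $\sinh(\rho/2)\geqslant i(\sigma,\beta)/s_\sigma\geqslant j/(2\sqrt v)$, and $c_\alpha c_\beta>j^2/2>\frac94j$.

If $m=1$, then $s_\sigma^2=4v(1+v)$, and \eqref{eqn:collar} gives
$$c_\alpha c_\beta\geqslant(1+v)\left(1+\frac{j^2}{8v(1+v)}\right)^2\geqslant1+\frac{j^2}4+\frac{j^4}{128}.$$
For $j\geqslant5$ we have $j^2/4\geqslant\frac54j$ and $1+j^4/128>j$.
\end{proof}

\subsection{Smoothing at the smallest angle}\label{sec:smoothing}

Let $D$ be a closed geodesic, or a union of two distinct closed geodesics. A \emph{crossing} of $D$ is a pair of branches through the same point. Suppose that there are $n\geqslant1$ crossings, and choose one at which the angle $\varepsilon\in(0,\pi/2]$ between the branches is smallest. Cut the two branches there, and rejoin the four ends in pairs that make the angle $\pi-\varepsilon$. The result is a system $D'$ of closed curves, geodesic except at two \emph{corners}. There are three possibilities.
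\begin{enumerate}
\item \emph{Merging case}: the crossing is between two geodesics $\alpha$ and $\beta$, which we orient so that their tangent vectors make the angle $\varepsilon$. They are replaced by $\alpha\beta$.
\item \emph{Reversing case}: the crossing is a self-intersection with $\theta=\pi-\varepsilon$. The geodesic is replaced by the curve $\delta$ of \eqref{eqn:tau}.
\item \emph{Splitting case}: the crossing is a self-intersection with $\theta=\varepsilon<\pi/2$. The geodesic is replaced by its two loops.
\end{enumerate}

We put $D'$ in general position as follows. Around the multiple points of $D$ take small disjoint round discs in which $D$ consists of diameters. In each disc, $D'$ consists of arcs made of two radii. Any two of these arcs have interlaced endpoints, except for the two that contain the corners. Here we use that, by minimality, no diameter passes through the two sectors of angle $\varepsilon$. Replace the arcs by embedded arcs in general position with the same endpoints, so that two arcs meet once if their endpoints interlace and are disjoint otherwise. The resulting system $D''$ has exactly $n-1$ double points. The two arcs that replace the corners, and their lifts, are called \emph{corner arcs}.

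By a lift of a closed curve we mean a full bi-infinite lift to $\bbh^2$.

\begin{lemma}\label{lemma:embedded}
Every lift of a component of $D'$ or $D''$ is a properly embedded line.
\end{lemma}

\begin{proof}
Let $P$ be a lift of a component of $D'$ with corners. Let $b_j$ be the line bisecting the angle at its $j$-th corner. We claim that $b_j$ and $b_{j+1}$ are disjoint. Let $e$ be the length of the edge between these two corners.

If $P$ turns in opposite directions at the two corners, the half-turn about the midpoint of the edge interchanges $b_j$ and $b_{j+1}$, so they are disjoint. This always happens in the merging case, since $\Sigma$ is orientable.

If $P$ turns in the same direction, the two lines are symmetric about the perpendicular bisector of the edge. If they met, we would obtain a right triangle with a leg $e/2$ and adjacent angle $(\pi-\varepsilon)/2$. Its third angle would have cosine $\cosh(e/2)\cos(\varepsilon/2)$. But the edge projects to a geodesic loop with $\theta\geqslant\varepsilon$, so this number is at least $1$ by \eqref{eqn:loop}. This proves the claim.

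Since $P$ crosses $b_j$ at the $j$-th corner, $b_j$ separates $b_{j-1}$ from $b_{j+1}$. The open edges of $P$ therefore lie in disjoint strips, and $P$ is embedded. It is periodic, hence proper. It passes through each lifted disc at most once, so the corresponding lift for $D''$ is also properly embedded.
\end{proof}

A \emph{bigon} consists of two distinct lifts of components of $D''$ and two distinct common points of these lifts. Its \emph{sides} are the two arcs between those points.

\begin{lemma}\label{lemma:bigon}
The sides of a bigon together contain at least three corner arcs.
\end{lemma}

\begin{proof}
The two points lie in different lifted discs, with centres $x$ and $y$. The corresponding lifts for $D'$ contain two paths from $x$ to $y$, which make angles at least $\varepsilon$ with each other at $x$ and at $y$. If the sides contain $m$ corner arcs, the paths form a closed geodesic polygon with $m+2$ vertices, not necessarily embedded. Its angles, measured in $[0,\pi]$, add up to at least $2\varepsilon+m(\pi-\varepsilon)$.

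For $m=0$ this contradicts the uniqueness of geodesics. For $m=1$ we get a triangle with angle sum greater than $\pi$. For $m=2$ we get a quadrilateral with angle sum at least $2\pi$. The diagonal joining the two neighbours of a corner gives two triangles, and the one at that corner is nondegenerate. By the triangle inequality for angles, the angle sum of the quadrilateral is at most that of the two triangles together, which is less than $2\pi$.
\end{proof}

We need the following theorem of Hass and Scott \cite[Theorem 4.2]{HS}, and only for primitive curves. Let $f\colon S^1\to\Sigma$ be a curve in general position on an orientable surface, with more than the minimal number of double points in its homotopy class. Then either $f$ maps some subarc of $S^1$ to a null-homotopic loop, or there are two \emph{disjoint} subarcs of $S^1$ whose images have the same endpoints and together form a null-homotopic loop.

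\begin{prop}\label{prop:taut}
Every component $g$ of $D''$ is primitive and has exactly $k_g$ self-intersections.
\end{prop}

\begin{proof}
Suppose that $g=h^m$ with $m\geqslant2$. The lift invariant under $g$ projects to an essential simple closed curve $C$ in the annulus $\bbh^2/\langle g\rangle$. On this annulus $h$ has finite order and preserves both ends. It cannot map a side of $C$ properly into itself, so the transverse curves $C$ and $hC$ intersect.

On each side of $C$, choose an innermost disc cut off by an arc of $hC$. Each of the two discs meets $C$ in an arc between consecutive intersection points. These two arcs are different, since otherwise $hC$ would bound a disc. So the four sides of the two discs have disjoint interiors. As $C\cup hC$ contains at most four corner arcs, one of the discs lifts to a bigon with at most two. This contradicts Lemma \ref{lemma:bigon}, so $g$ is primitive.

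Now apply the theorem of Hass and Scott. Its first alternative contradicts Lemma \ref{lemma:embedded}. The second gives a bigon whose sides come from disjoint subarcs of $S^1$. They contain at most two corner arcs, which contradicts Lemma \ref{lemma:bigon}.
\end{proof}

The theorem of Hass and Scott fails for pairs of curves. The next two propositions take its place.

\begin{prop}\label{prop:dichotomy}
If two components $\alpha,\beta$ of $D''$ meet in $N$ points, then $N=i(\alpha,\beta)$ or $N\leqslant2k_\alpha+2k_\beta$.
\end{prop}

\begin{proof}
Suppose first that each lift $P$ of $\alpha$ meets each lift $Q$ of $\beta$ at most once. If $P$ and $Q$ meet, they have no common endpoint at infinity. Otherwise their stabilizers would share a nontrivial element, and they would meet infinitely often. Since $Q$ passes from one side of $P$ to the other, both stabilizers are hyperbolic and their axes cross. Distinct lifts of $\beta$ have distinct axes, because $\beta$ is primitive. Hence $N=i(\alpha,\beta)$.

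Otherwise there is an embedded disc bounded by an arc $J$ of a lift of $\alpha$ and an arc $J'$ of a lift of $\beta$. Choose such a disc that is minimal under inclusion. A lift of $\beta$ that enters it through the interior of $J$ must next meet its boundary in the interior of $J'$, by minimality. Distinct entry points give distinct exit points, and these lie over self-intersections of $\beta$. The same holds with the roles of $\alpha$ and $\beta$ interchanged.

Parametrize both curves with period $1$. Let $r,r'\geqslant0$ be the integers for which $J$ has length in $(r,r+1]$ and $J'$ has length in $(r',r'+1]$. The interior of $J$ contains at least $rN$ crossings with lifts of $\beta$. The interior of $J'$ contains at most $2(r'+1)k_\beta$ of them, by Proposition \ref{prop:taut}. This and the symmetric count give
$$rN\leqslant2(r'+1)k_\beta,\qquad r'N\leqslant2(r+1)k_\alpha.$$
If $r>r'$, then $N\leqslant2k_\beta$. If $r'>r$, then $N\leqslant2k_\alpha$. If $r=r'\geqslant1$, then $N\leqslant4\min\{k_\alpha,k_\beta\}\leqslant2k_\alpha+2k_\beta$. Finally, if $r=r'=0$, then $J\cup J'$ contains at most two corner arcs, which contradicts Lemma \ref{lemma:bigon}.
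\end{proof}

\begin{prop}\label{prop:chords}
In the splitting case, let $\alpha$ be one of the two loops. Let $\beta$ be any other component of $D''$, and let $\Gamma$ be the geodesic of $D$ from which $\beta$ comes. Then $\alpha$ and $\beta$ meet in at most $i(\alpha,\Gamma)$ points of $D''$.
\end{prop}

\begin{proof}
Let $a$ be the length of the loop $\alpha$ in $D'$, and let $P$ be its lift invariant under $\alpha$. The line $P$ is properly embedded and always turns in the same direction, so it bounds a convex region $\Omega$. Each intersection of $\alpha$ and $\beta$ gives an $\langle\alpha\rangle$-orbit of pairs $(x,\Lambda)$, where $\Lambda$ is a lift of $\Gamma$ that passes from one side of $P$ to the other at $x$. (If the branch of $\beta$ is a corner arc, take either of the two lines that form the corner.) Distinct intersections give distinct orbits. A line through the interior of $\Omega$ meets $P$ at most twice, so $\alpha\Lambda\neq\Lambda$.

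We claim that $\Lambda$ meets $P$ only at $x$. Suppose that it meets $P$ again at $y$. The chord $[x,y]$ makes angles at least $\varepsilon$ with $P$. By the angle count in Lemma \ref{lemma:bigon}, $P$ has at least three corners between $x$ and $y$, so this arc of $P$ is longer than a period. Thus $\{x,y\}$ and $\{\alpha x,\alpha y\}$ interlace on $P$, and the open chords $(x,y)$ and $(\alpha x,\alpha y)$ cross at a point $z$.

The function $u\mapsto\cosh d(u,\alpha u)$ is strictly convex along every line not preserved by $\alpha$. Indeed, if the line is $l$ and $\alpha=\mat pqrt$, its value at height $e^\xi$ is $\frac12(p^2+t^2+q^2e^{-2\xi}+r^2e^{2\xi})$. The function equals $\cosh a$ at the corners of $P$. So it is at most $\cosh a$ on $P$, and less than $\cosh a$ on $(x,y)$.

The segment $[\alpha^{-1}z,z]\subset(x,y)$ therefore projects to a geodesic loop in the class $\alpha$ of length $a'<a$. Its angle $\theta'$ is an angle between $\Lambda$ and $\alpha\Lambda$, so $\theta'\geqslant\varepsilon$. By \eqref{eqn:loop},
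$$c_\alpha=\cosh(a'/2)\cos(\theta'/2)<\cosh(a/2)\cos(\varepsilon/2)=c_\alpha,$$
a contradiction. This proves the claim.

By discreteness, $\alpha$ fixes no endpoint of $\Lambda$. Since $\Lambda$ crosses $P$ exactly once, $\alpha$ is hyperbolic and $\Lambda$ crosses its axis. Distinct intersections give distinct $\langle\alpha\rangle$-orbits of such lines $\Lambda$, and the proposition follows.
\end{proof}

\section{Estimate of lengths}\label{sec:estimate}

We prove the following two statements by a joint induction on $n\geqslant0$. Parabolic classes are allowed in both.
\begin{itemize}
\item[$(A_n)$] If $\Gamma$ is primitive and $k_\Gamma=n$, then $c_\Gamma\geqslant2n+1$. For $n\geqslant1$, equality holds only for ideal corkscrews.
\item[$(B_n)$] If $\alpha,\beta$ are primitive and $k_\alpha+k_\beta+i(\alpha,\beta)=n$, then $c_\alpha c_\beta\geqslant n+1$. For $n\geqslant2$, the inequality is strict.
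\end{itemize}
Both are trivial for $n=0$. We note that if $c_\alpha,c_\beta\geqslant3$, then $(c_\alpha-1)(c_\beta-1)\geqslant\frac49c_\alpha c_\beta$, that is,
\begin{equation}\label{eqn:five_ninths}
c_\alpha+c_\beta-1\leqslant\tfrac59\,c_\alpha c_\beta.
\end{equation}

\begin{thm}[One curve]\label{thm:one_curve}
Let $n\geqslant1$, and assume $(A_m)$ and $(B_m)$ for all $m<n$. Then $(A_n)$ holds. Moreover, suppose that $k_\Gamma=n$ and that smoothing $\Gamma$ at a crossing of smallest angle splits it into loops $\alpha$ and $\beta$. Then
\begin{equation}\label{eqn:extra}
c_\Gamma\geqslant c_\alpha+c_\beta+N,\qquad\text{where }N=n-1-k_\alpha-k_\beta.
\end{equation}
\end{thm}

\begin{proof}
Apply \S\ref{sec:smoothing} to $D=\Gamma$, and let $\alpha,\beta$ be the loops at the chosen crossing.

\medskip
\emph{Reversing case.} By Proposition \ref{prop:taut}, $\delta$ is primitive and $k_\delta=n-1$. Lemma \ref{lemma:sign} and $(A_{n-1})$ give
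$$c_\Gamma=2c_\alpha c_\beta+c_\delta\geqslant2+(2n-1)=2n+1.$$
Suppose that equality holds. Then $\alpha$ and $\beta$ are parabolic and $c_\delta=2n-1$. If $n=1$, then $\Gamma=UV$ by Lemma \ref{lemma:pants}.

If $n\geqslant2$, then $\delta$ is an ideal corkscrew. So we may take $G=G_0$, and $\|\delta\|=n$ by \eqref{eqn:norm}. The group $G_0$ is the principal congruence subgroup of level $2$, and it is normalized by $\mathrm{PGL}_2(\mathbb Z)$. We may therefore assume that $\alpha=U^m$, and that $\beta$ is the $m'$-th power of a primitive parabolic fixing a rational number with denominator $d$, where $m,m',d\geqslant1$. The lower left entry of $\beta$ is $\pm2m'd^2$. Since $\tr(\alpha\beta)=4n+2$, the sign is positive and
$$mm'd^2=n=\|\alpha^{-1}\beta\|\leqslant m+m'\leqslant2mm'.$$
Hence $d=1$, and after conjugating by an integer translation, $\beta=V^{m'}$. Now $mm'=\|U^{-m}V^{m'}\|=\max\{m,m'\}$, so $\Gamma$ is $U^nV$ or $UV^n$. An isometry of $\Sigma_0$ interchanges $U$ and $V$, so both are ideal corkscrews.

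\medskip
\emph{Splitting case.} By Proposition \ref{prop:taut}, $\alpha$ and $\beta$ are primitive and meet in $N=n-1-k_\alpha-k_\beta$ points of $D''$. Assume that $k_\alpha\leqslant k_\beta$. We use below that $c_\alpha c_\beta+1\geqslant c_\alpha+c_\beta$.
\begin{enumerate}
\item Suppose that $N>2k_\alpha+2k_\beta$, so that $n\geqslant2$. Then $N=i(\alpha,\beta)$ by Proposition \ref{prop:dichotomy}, and $c_\alpha c_\beta\geqslant n>N$ by $(B_{n-1})$. Lemma \ref{lemma:sign} gives $c_\Gamma=2c_\alpha c_\beta+c_\delta$, which implies both \eqref{eqn:extra} and $c_\Gamma\geqslant2n+1$. For $n\geqslant3$ the last inequality is strict by $(B_{n-1})$. For $n=2$ we have $N=1$, so $\delta$ has odd intersection number with $\alpha$. Then $c_\delta>1$, and the inequality is again strict.

\item Suppose that $N\leqslant2k_\alpha+2k_\beta$ and $k_\alpha=0$. Then either $N=0$, or $k_\beta\geqslant1$ and hence $c_\beta\geqslant3$. Also $N\leqslant i(\alpha,\Gamma)$ by Proposition \ref{prop:chords}. In either case Lemma \ref{lemma:simple_loop} and the induction hypothesis give
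$$c_\Gamma\geqslant c_\alpha c_\beta+2N+2\geqslant2k_\beta+2N+3=2n+1,$$
and \eqref{eqn:extra} follows from the first inequality. If $c_\Gamma=2n+1$, then $c_\alpha=1$. So $N\leqslant i(\alpha,\Gamma)=0$ and $c_\Gamma=c_\beta+2$. By Lemma \ref{lemma:simple_loop}, $\Gamma$ is an ideal corkscrew.

\item Suppose that $N\leqslant2k_\alpha+2k_\beta$ and $k_\alpha\geqslant1$. By induction, $c_\alpha,c_\beta\geqslant3$ and $N\leqslant c_\alpha+c_\beta-2$. In particular $s_\alpha s_\beta\geqslant\frac89c_\alpha c_\beta$. By \eqref{eqn:longer} and \eqref{eqn:five_ninths},
$$c_\Gamma>\tfrac{17}9c_\alpha c_\beta>3(c_\alpha+c_\beta-1)\geqslant c_\alpha+c_\beta+2N+1\geqslant2n+1.$$
This gives the strict inequality and \eqref{eqn:extra}.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}[Two curves]\label{thm:two_curves}
Let $n\geqslant1$. Assume $(A_m)$ for all $m\leqslant n$ and $(B_m)$ for all $m<n$. Then $(B_n)$ holds.
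\end{thm}

\begin{proof}
Put $N=i(\alpha,\beta)$, so that $n=k_\alpha+k_\beta+N$.

Suppose that $k_\alpha=k_\beta=0$. Then $N=n\geqslant1$, and the collar lemma gives $s_\beta\geqslant\sinh(nw_\alpha)\geqslant n/s_\alpha$. So $c_\alpha c_\beta\geqslant1+s_\alpha s_\beta\geqslant n+1$, strictly if $n\geqslant2$.

Suppose next that exactly one of the two is simple, say $k_\alpha=0<k_\beta$. If $N\leqslant1$, then $c_\alpha c_\beta\geqslant c_\alpha(k_\beta+2)>n+1$, because $c_\alpha>1$ when $N=1$. If $N\geqslant2$, put $u=\sinh^2(\ell_\beta/4)=(c_\beta-1)/2\geqslant k_\beta\geqslant1$. The collar lemma and \eqref{eqn:collar} give $N\leqslant2s_\alpha\sqrt u$. By the Cauchy--Schwarz inequality,
$$n+1\leqslant1+u+2s_\alpha\sqrt u\leqslant c_\alpha\sqrt{(1+u)^2+4u}<c_\alpha(1+2u)=c_\alpha c_\beta.$$

From now on $k_\alpha,k_\beta\geqslant1$, so $c_\alpha,c_\beta\geqslant3$. If $N\leqslant2k_\alpha+2k_\beta$, then
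$$n+1\leqslant1+3k_\alpha+3k_\beta<(2k_\alpha+1)(2k_\beta+1)\leqslant c_\alpha c_\beta.$$
We may therefore assume that $N>2k_\alpha+2k_\beta$. Then $\alpha$ and $\beta$ are distinct closed geodesics, and we apply \S\ref{sec:smoothing} to $D=\alpha\cup\beta$. If the chosen crossing is a self-intersection, we name the curves so that it belongs to $\alpha$. In that case the new curves meet $\beta$ in $N$ points in all.

\medskip
\emph{Reversing case.} Here $\alpha$ is replaced by a primitive curve $\delta$. We have $k_\delta=k_\alpha-1$ by Proposition \ref{prop:taut}, $i(\delta,\beta)=N$ by Proposition \ref{prop:dichotomy}, and $c_\alpha\geqslant c_\delta+2$ by Lemma \ref{lemma:sign}. Now $(B_{n-1})$ gives
$$c_\alpha c_\beta\geqslant c_\delta c_\beta+2c_\beta>n+1.$$

\emph{Splitting case.} Here $\alpha$ is replaced by primitive loops $\alpha_1$ and $\alpha_2$, and $N_0=k_\alpha-1-k_{\alpha_1}-k_{\alpha_2}\geqslant0$. By Proposition \ref{prop:chords}, each loop meets $\beta$ minimally, so $i(\alpha_1,\beta)+i(\alpha_2,\beta)=N$. The induction hypothesis applies to both pairs $(\alpha_j,\beta)$, and adding the two inequalities gives
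$$(c_{\alpha_1}+c_{\alpha_2})c_\beta\geqslant k_{\alpha_1}+k_{\alpha_2}+2k_\beta+N+2.$$
The chosen crossing also has the smallest angle among the crossings of $\alpha$ alone. So $c_\alpha\geqslant c_{\alpha_1}+c_{\alpha_2}+N_0$ by \eqref{eqn:extra}, and
$$c_\alpha c_\beta\geqslant k_\alpha+2k_\beta+N+1>n+1.$$

\emph{Merging case.} Name the curves so that $k_\beta\leqslant k_\alpha$, and base them at the chosen crossing. Put $\mu=\alpha\beta$ and $\eta=\alpha\beta^{-1}$. The axes of $\alpha$ and $\beta$ cross at the angle $\varepsilon$, so
$$c_\mu=c_\alpha c_\beta+s_\alpha s_\beta\cos\varepsilon,\qquad c_\eta=c_\alpha c_\beta-s_\alpha s_\beta\cos\varepsilon.$$
By Proposition \ref{prop:taut}, $\mu$ is primitive and $k_\mu=n-1$. Hence
$$2c_\alpha c_\beta=c_\mu+c_\eta\geqslant2n-1+c_\eta.$$

If $c_\eta\geqslant3$, this gives $c_\alpha c_\beta\geqslant n+1$. In case of equality $\mu$ would be an ideal corkscrew, and \eqref{eqn:norm} would give
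$$n=\|\mu\|\leqslant\|\alpha\|+\|\beta\|\leqslant k_\alpha+k_\beta+2.$$
This contradicts $N>4$.

Finally, suppose that $c_\eta<3$. Since $\tr[\beta,\eta]=\tr[\beta,\alpha]<2$, the element $\eta$ is hyperbolic and its axis crosses that of $\beta$. Write $\eta=\sigma^m$ with $\sigma$ primitive and $m\geqslant1$. As $c_\sigma<3$, the geodesic $\sigma$ is simple by Yamada's bound. Put $j=m\,i(\sigma,\beta)$. The class $\alpha=\sigma^m\beta$ is represented by a curve that runs $m$ times around $\sigma$ and once around $\beta$. Intersecting it with a parallel copy of $\beta$ gives $N\leqslant j+2k_\beta$. By the induction hypothesis and \eqref{eqn:five_ninths},
$$n+1\leqslant1+2k_\alpha+2k_\beta+j\leqslant c_\alpha+c_\beta-1+j\leqslant\tfrac59c_\alpha c_\beta+j.$$
It remains to show that $j<\frac49c_\alpha c_\beta$. For $j\geqslant5$ this is Lemma \ref{lemma:twist}. For $j\leqslant4$, note that $\Sigma$ contains the simple closed geodesic $\sigma$, so it is not the ideal pair of pants. Then $c_\alpha>3$ by $(A_{k_\alpha})$, and $\frac49c_\alpha c_\beta>4\geqslant j$.
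\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pair}]
By Theorems \ref{thm:one_curve} and \ref{thm:two_curves}, the statements $(A_n)$ and $(B_n)$ hold for all $n$. Closed geodesics realize the minimal intersection numbers, so $(B_n)$ gives Theorem \ref{thm:pair}. Likewise $(A_k)$ gives $\cosh(\ell(\Gamma)/2)\geqslant2k+1$, with equality only for ideal corkscrews. Conversely, the geodesic of $U^kV$ has $k$ self-intersections and length $2\cosh^{-1}(2k+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curvature}]
The surface $S$ carries a primitive nonsimple class, so it is not a sphere, a plane, an annulus or a torus. Its conformal class therefore contains a complete hyperbolic metric. By Yau's Schwarz lemma \cite{Yau}, a holomorphic map from a complete surface of curvature at least $-1$ to a surface of curvature $-1$ does not increase lengths. Applied to the identity map, this shows that every curve in the class is at least as long as the hyperbolic geodesic in that class. The corollary now follows from Theorem \ref{thm:main}.
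\end{proof}

\end{document}
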